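\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ip}[2]{\langle #1 , #2\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{Approximate quantum Nash equilibria are in PPAD:\\
  a short proof without semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of the theorem of Bostanci and Watrous that
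  approximate Nash equilibria of interactive quantum games can be found in
  $\mathrm{PPAD}$.
  The theorem is obtained in full, for any number of players and rounds and
  with the error written in binary.
  Earlier approaches use a fixed-point map that solves a convex program each
  time it is evaluated.
  Ours is a closed formula, built from a determinant and a matrix inverse and
  evaluated exactly, and its approximate fixed points give valid strategies
  with no rounding.
\end{abstract}

\section{Introduction}

In a quantum game, players exchange quantum systems with a referee and are paid
according to the outcome of a measurement.
This paper is about the complexity of finding equilibria in such games.

The subject originates with Meyer \cite{Meyer1999} and with Eisert, Wilkens,
and Lewenstein \cite{EisertWL1999}.
A general model, allowing many rounds of interaction and private quantum
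memory, is provided by the \emph{quantum strategies} or \emph{quantum combs}
framework \cite{GutoskiW2007,ChiribellaDP2009}, in which a strategy is a
positive semidefinite matrix obeying linear equations.
Bostanci and Watrous \cite{BostanciW2022} proved that finding an approximate
Nash equilibrium in this model is in PPAD.
The problem is PPAD-hard already for classical games
\cite{DaskalakisGP2009,ChenDT2009}, so their theorem settles its complexity.

\subsubsection*{Earlier proofs}

The obstacle, as Bostanci and Watrous point out, is that no formula is known
for optimizing over a set of quantum strategies.
They extend Nash's gain function by means of projections onto convex sets,
express these projections as semidefinite programs, and approximate them by the
ellipsoid method.
They then move the resulting map to a simplex through a discrete Wigner
representation, follow the errors through each stage, and project once more to
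obtain valid strategies.

More general results have appeared since.
Papadimitriou, Vlatakis-Gkaragkounis, and Zampetakis \cite{PapadimitriouVZ2023}
place Kakutani fixed points and equilibria of concave games in PPAD, for convex
sets given by separation oracles, and Kapron and Samieefar \cite{KapronS2024}
do the same for variational inequalities.
Both rely on the ellipsoid method.
The most direct route suggested by these works is to apply Brouwer's theorem to
the standard map that takes a gradient step and projects back onto the set of
strategies.
This dispenses with the gain function and the Wigner representation, but not
with the obstacle itself.
One must still solve a semidefinite program in every evaluation, cope with a
map that is known only approximately, and end with a point that is exactly
feasible.

\subsection*{Our results and contributions}

We prove the theorem without solving any optimization problem over strategies.
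Arrange the players' strategies in a block-diagonal matrix $Q$, and their
payoff gradients in a block-diagonal matrix $G(Q)$.
The proof rests on the expression
\[
  \det(Q)^2\,\bigl(G(Q) + \mu\, Q^{-1}\bigr)
\]
for a small number $\mu>0$.
It is a polynomial in $Q$ that vanishes on the boundary of the positive
semidefinite cone, so it can be continued by zero outside of the cone.
After a very weak pull toward the maximally mixed strategies is added, one has
a vector field on a cube whose stationary points all lie inside the cone and
are approximate equilibria.
The only outside result we need, apart from elementary linear algebra, is that
Brouwer's problem for Lipschitz maps of a cube is in PPAD.

Several ingredients are borrowed.
The term $Q^{-1}$ is the gradient of the barrier $\log\det Q$ from
interior-point theory, and the estimate that ends our proof is the usual bound
on the duality gap along the central path \cite{NesterovN1994}.
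Logarithmic barriers were added to the payoffs of classical games by Harsanyi
\cite{Harsanyi1973}, and a Brouwer function on products of simplices based on
a barrier, evaluated by bisection, appears in recent work of Sun \cite{Sun2026}.
The idea that a fixed point can carry out a convex optimization, in place of a
subroutine, underlies the OPT-gate of Filos-Ratsikas, Hansen, H{\o}gh, and
Hollender \cite{FilosRatsikasHHH2021} for the class FIXP.
What we add is the weight $\det(Q)^2$ together with the weak pull, which turn
the singular barrier into an exactly computable Lipschitz map on a cube.

\section{Technical preliminaries}

This section recalls the description of quantum strategies and states the
fixed-point theorem to be used.
Numbers in inputs and outputs are rational or Gaussian rational, and are
written in binary.
We identify the complex $n\times n$ matrices with $\real^{2n^2}$ by taking the
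real and imaginary parts of the entries as coordinates.
The inner product is then $\ip{A}{B} = \operatorname{Re}\tr(A^{\ast}B)$, and
the Euclidean norm $\norm{\cdot}_2$ is the Frobenius norm.
Lipschitz conditions refer to this norm.

\subsection{The quantum strategies framework}
\label{sec:strategies}

Suppose that, in round $j\in\{1,\ldots,r\}$, a player receives a register with
space $\X_j$ and replies with a register with space $\Y_j$.
The player's strategies are represented \cite{GutoskiW2007,ChiribellaDP2009} by
the positive semidefinite operators $Q$ on
$\V = \Y_1\otimes\cdots\otimes\Y_r\otimes\X_1\otimes\cdots\otimes\X_r$
for which there are operators $T_0 = 1$, $T_1,\ldots,T_{r-1}$, and $T_r = Q$
with
\begin{equation}
  \label{eq:constraints}
  \tr_{\Y_j}(T_j) = T_{j-1}\otimes I_{\X_j}
  \qquad (j = 1,\ldots,r).
\end{equation}
We need three facts about these constraints.
First, they force $T_{j-1} = \tr_{\Y_j\otimes\X_j}(T_j)/\dim(\X_j)$, so they
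amount to an explicit system of rational linear equations in $Q$ alone.
Second, taking traces shows that every solution has
$\tr(Q) = \dim(\X_1\otimes\cdots\otimes\X_r)\leq\dim(\V)$.
Third, the \emph{maximally mixed strategy}
$I_{\V}/\dim(\Y_1\otimes\cdots\otimes\Y_r)$ is a solution, with
$T_j = I/\dim(\Y_1\otimes\cdots\otimes\Y_j)$.

\subsection{PPAD and fixed points on a cube}

As in \cite{BostanciW2022,EtessamiY2010}, a search problem is in PPAD if it
reduces in polynomial time to the end-of-the-line problem of
Papadimitriou \cite{Papadimitriou1994}.
That is, each instance can be translated efficiently into an end-of-the-line
instance, any solution of which can be translated efficiently back.

Suppose that each string $x$ determines a cube $\B_x = [-b,b]^s$, where the
positive integers $b$ and $s$ are polynomially bounded and polynomial-time
computable.
Call a family of functions $F_x:\B_x\rightarrow\real^s$ \emph{tame} if
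\begin{enumerate}
\item for rational $v\in\B_x$, the vector $F_x(v)$ is rational and is
  computable from $x$ and $v$ in polynomial time, and
\item for some polynomial $p$ and $K = 2^{p(\abs{x})}$, each $F_x$ is
  $K$-Lipschitz and satisfies $\norm{F_x(v)}_2\leq K$ on $\B_x$.
\end{enumerate}
Etessami and Yannakakis \cite[Proposition~2]{EtessamiY2010} show that weak
approximation of fixed points is in PPAD for every polynomially computable and
polynomially continuous family of self-maps of polytopes.
We use the following special case.

\begin{theorem}[Etessami and Yannakakis]
  \label{theorem:Brouwer}
  Let $\{f_x\}$ be a tame family in which each $f_x$ maps $\B_x$ into itself.
  Given $x$ and a rational $\delta>0$, finding a rational $v\in\B_x$ with
  $\norm{f_x(v)-v}_{\infty}\leq\delta$ is in $\mathrm{PPAD}$.
\end{theorem}

It is convenient to restate this for vector fields, by the classical argument
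for variational inequalities \cite{HartmanS1966}.
Say that $v\in\B_x$ is \emph{$\eta$-stationary} for $F_x$ if
\[
  \ip{F_x(v)}{w-v}\leq\eta \qquad\text{for all $w\in\B_x$}.
\]

\begin{cor}
  \label{cor:stationary}
  Let $\{F_x\}$ be a tame family.
  Given $x$ and a rational $\eta>0$, finding a rational $\eta$-stationary point
  of $F_x$ is in $\mathrm{PPAD}$.
\end{cor}

\begin{proof}
  Obtain $f_x(v)$ by truncating each coordinate of $v+F_x(v)$ to $[-b,b]$.
  The family $\{f_x\}$ is tame.
  For $z = f_x(v)$ and $w\in\B_x$ we have $\ip{v+F_x(v)-z}{w-z}\leq 0$, as this
  holds in each coordinate.
  Hence
  \[
    \ip{F_x(v)}{w-v}
    \leq \ip{F_x(v)}{z-v} + \ip{z-v}{w-z}
    \leq (K+2bs)\,s\,\norm{z-v}_{\infty},
  \]
  and Theorem~\ref{theorem:Brouwer} applies with $\delta = \eta/((K+2bs)s)$.
\end{proof}

\section{Definitions of quantum games}

We use the definitions of \cite{BostanciW2022}.
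There are $m$ players, and player $k$ has a space $\V_k$ of dimension $n_k$ and
a set of strategies $\S_k$ of the form described in
Section~\ref{sec:strategies}.
The referee is specified by Hermitian \emph{payoff operators} $H_1,\ldots,H_m$
on $\V_1\otimes\cdots\otimes\V_m$.
When the strategies $Q_1,\ldots,Q_m$ are played, player $k$ has expected payoff
\[
  u_k(Q_1,\ldots,Q_m) = \ip{H_k}{Q_1\otimes\cdots\otimes Q_m}.
\]
A profile $(Q_1,\ldots,Q_m)\in\S_1\times\cdots\times\S_m$ is an
\emph{$\varepsilon$-approximate Nash equilibrium} if, for every $k$, replacing
$Q_k$ by another element of $\S_k$ raises $u_k$ by at most $\varepsilon$.

\begin{trivlist}
\item \emph{Approximate quantum Nash equilibrium}
\item
  \begin{tabular}{@{}lp{5.2in}@{}}
    Input: & The dimensions of the registers, the matrices $H_1,\ldots,H_m$,
    and a rational number $\varepsilon>0$.\\[1mm]
    Output: & Matrices $Q_1,\ldots,Q_m$ that form an $\varepsilon$-approximate
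    Nash equilibrium.
  \end{tabular}
\end{trivlist}

\noindent
Note that $\varepsilon$ may be exponentially small, and that each $Q_k$ must
belong to $\S_k$ exactly.

\begin{theorem}[Bostanci and Watrous]
  \label{theorem:main}
  Approximate quantum Nash equilibrium belongs to $\mathrm{PPAD}$.
\end{theorem}

\section{Approximate quantum Nash equilibria in PPAD}

We now prove Theorem~\ref{theorem:main}.
The first subsection gathers the players into a single matrix.
The second defines a vector field on a cube and checks that it is tame, and the
third shows that its stationary points are approximate equilibria.

\subsection{Strategy profiles as block-diagonal matrices}
\label{sec:blocks}

Let $n = n_1+\cdots+n_m$, which is at most the length of the input.
Let $\A$ be the affine space of Hermitian $n\times n$ matrices
$Q = Q_1\oplus\cdots\oplus Q_m$ in which each block satisfies that player's
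constraints \eqref{eq:constraints}.
The set $\S$ of strategy profiles consists of the positive semidefinite
elements of $\A$.
Writing $C\in\S$ for the profile of maximally mixed strategies, we have from
Section~\ref{sec:strategies} that
\begin{equation}
  \label{eq:two-facts}
  C \geq I/n
  \qquad\text{and}\qquad
  \tr(Q)\leq n \quad\text{for all $Q\in\A$}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\real^{2n^2}$ onto the linear
subspace $\A - C$.
This subspace is given by rational linear equations, so $\Pi$ is a rational
matrix that Gaussian elimination finds in polynomial time.

For $Q\in\A$, define the Hermitian matrix
$G(Q) = G_1(Q)\oplus\cdots\oplus G_m(Q)$ by
\[
  G_k(Q) = \tr_{\V_{-k}}\bigl((Q_1\otimes\cdots\otimes Q_{k-1}\otimes I\otimes
  Q_{k+1}\otimes\cdots\otimes Q_m)H_k\bigr),
\]
where $\V_{-k}$ stands for all tensor factors other than $\V_k$.
For $Q,R\in\S$ we then have
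\begin{equation}
  \label{eq:gains}
  \ip{G(Q)}{R-Q}
  = \sum_{k=1}^m \bigl(u_k(Q_1,\ldots,Q_{k-1},R_k,Q_{k+1},\ldots,Q_m)
  - u_k(Q_1,\ldots,Q_m)\bigr).
\end{equation}
If $R$ differs from $Q$ in just one block, this is the gain of the deviating
player.
It is therefore enough to find $Q\in\S$ such that
\begin{equation}
  \label{eq:goal}
  \ip{G(Q)}{R-Q}\leq\varepsilon \qquad\text{for all $R\in\S$}.
\end{equation}

Finally, we rescale.
Let $h$ be the sum of the absolute values of all real coordinates of
$H_1,\ldots,H_m$.
A tensor product of strategies is positive semidefinite with trace at most
$n_1\cdots n_m$, so \eqref{eq:gains} is at most $2h\,n_1\cdots n_m$ in absolute
value.
Dividing $\varepsilon$ and every $H_k$ by $1+\varepsilon+2h\,n_1\cdots n_m$
does not change the set of solutions, so we may assume that
\begin{equation}
  \label{eq:scaling}
  \varepsilon<1
  \qquad\text{and}\qquad
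  \abs{\ip{G(Q)}{R-Q}}\leq 1 \quad\text{for all $Q,R\in\S$}.
\end{equation}

\subsection{A vector field and its Lipschitz modulus}

Fix the parameters
\[
  \theta = \frac{\varepsilon}{4n^2},\qquad
  \mu = \frac{\varepsilon}{2n},\qquad
  \gamma = \theta^{2n+1},
\]
all of which have polynomial length.
For $Q\in\A$, let
\[
  W(Q) =
  \begin{cases}
    \det(Q)^2\,\bigl(G(Q)+\mu\,Q^{-1}\bigr) & \text{if $Q$ is positive
      definite,}\\[1mm]
    0 & \text{otherwise.}
  \end{cases}
\]
Our vector field is defined on the cube of matrices $\B = [-n,n]^{2n^2}$ by
\begin{equation}
  \label{eq:field}
  F(X) = \Pi\,W(C+\Pi X) - \gamma X.
\end{equation}

\begin{lemma}
  \label{lemma:tame}
  The fields $F$, indexed by the inputs to the problem, form a tame family.
\end{lemma}

\begin{proof}
  Write $Q = C+\Pi X$.
  Determinants and inverses are computable exactly in polynomial time, and $Q$
  is positive definite if and only if its leading principal minors are positive.
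  Each entry of $G(Q)$ is a sum of polynomially many terms, each the product of
  an entry of some $H_k$ with $m-1$ entries of $Q$.
  Thus $F$ is computable exactly in polynomial time.

  On the open set $\U = \{X : \text{$Q$ is positive definite}\}$, the first
  term of \eqref{eq:field} equals
  \[
    P(X) = \Pi\bigl(\det(Q)^2\,G(Q) + \mu\det(Q)\adj(Q)\bigr),
  \]
  where $\adj$ denotes the adjugate.
  The coordinates of $P$ are polynomials in $X$ of degree at most $2n+m$.
  The sum of the absolute values of their coefficients is at most exponential
  in a polynomial of the input length, because this quantity is subadditive and
  submultiplicative, and a minor of $Q$ is a signed sum of at most $n!$ products
  of at most $n$ entries.
  A bound of the same form follows for $P$ and its partial derivatives on $\B$.
  Hence $P$ is bounded by $K$ and is $K$-Lipschitz on $\B$, for some $K$ of this
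  size.

  Replacing $P$ by zero outside of $\U$ preserves both properties.
  Only pairs $X,X'\in\B$ with $X\in\U$ and $X'\notin\U$ need to be checked.
  The segment between them contains a boundary point $X''$ of $\U$, where the
  determinant vanishes and so $P(X'')=0$.
  Therefore $\norm{P(X)}_2\leq K\norm{X-X''}_2\leq K\norm{X-X'}_2$.
  The remaining term $-\gamma X$ adds at most $1$ to the Lipschitz modulus and
  at most $2n^2$ to the norm.
\end{proof}

\subsection{Nash equilibria as stationary points}

\begin{lemma}
  \label{lemma:equilibrium}
  If $X\in\B$ is $\gamma\theta$-stationary for $F$, then $Q = C+\Pi X$ belongs
  to $\S$ and satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
  Let $R\in\S$ and put $Y = R-C$.
  Both $R$ and $C$ are positive semidefinite with trace at most~$n$, so
  $-nI\leq Y\leq nI$ and $\norm{Y}_2\leq 2n$.
  In particular, $Y\in\B$.
  As $\Pi$ is self-adjoint and $\Pi(Y-X) = R-Q$, the inequality
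  $\ip{F(X)}{Y-X}\leq\gamma\theta$ reads
  \begin{equation}
    \label{eq:key}
    \ip{W(Q)}{R-Q} \leq \gamma\bigl(\theta + \ip{X}{Y-X}\bigr).
  \end{equation}
  We use this twice, first for $R=C$ and then for arbitrary $R$.

  Suppose, toward a contradiction, that $Q$ has an eigenvalue that is at most
  $\theta$.
  Then $\ip{W(Q)}{C-Q}\geq 0$.
  This is trivial if $Q$ is not positive definite.
  Otherwise $Q\in\S$, and \eqref{eq:two-facts} gives
  $\ip{Q^{-1}}{C}\geq\tr(Q^{-1})/n\geq 1/(n\theta)$, so by \eqref{eq:scaling}
  \[
    \ip{G(Q)+\mu\,Q^{-1}}{C-Q}
    \geq -1 + \mu\Bigl(\frac{1}{n\theta}-n\Bigr)
    = 1-\frac{\varepsilon}{2} > 0.
  \]
  Taking $R=C$ and $Y=0$ in \eqref{eq:key}, we obtain
  $\norm{X}_2^2\leq\theta<1/(4n^2)$.
  But then $\norm{Q-C}_2 = \norm{\Pi X}_2 < 1/(2n)$, and since $C\geq I/n$,
  every eigenvalue of $Q$ exceeds $1/(2n)>\theta$.
  This is a contradiction.

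  All eigenvalues of $Q$ therefore exceed $\theta$, so that $Q\in\S$ and
  $\det(Q)^2\geq\theta^{2n}$.
  Now let $R\in\S$ be arbitrary.
  Since $\ip{X}{Y-X}\leq\norm{Y}_2^2/4\leq n^2$, the right-hand side of
  \eqref{eq:key} is at most $2n^2\gamma$.
  Dividing by $\det(Q)^2$ gives
  \[
    \ip{G(Q)+\mu\,Q^{-1}}{R-Q}
    \leq \frac{2n^2\gamma}{\theta^{2n}} = \frac{\varepsilon}{2}.
  \]
  As $\ip{Q^{-1}}{R}\geq 0$ and $\ip{Q^{-1}}{Q} = n$, we conclude that
  $\ip{G(Q)}{R-Q}\leq\varepsilon/2+\mu n = \varepsilon$.
\end{proof}

By Lemma~\ref{lemma:tame} and Corollary~\ref{cor:stationary}, finding a
rational $\gamma\theta$-stationary point $X$ of $F$ is in PPAD.
The matrix $C+\Pi X$ is computed from $X$ exactly and in polynomial time, and by
Lemma~\ref{lemma:equilibrium} its diagonal blocks form an
$\varepsilon$-approximate Nash equilibrium.
This completes the proof of Theorem~\ref{theorem:main}.\qed

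\medskip

The point $X$ also serves as a certificate for the equilibrium.
Its stationarity can be checked exactly in polynomial time, because a linear
function is maximized over a cube one coordinate at a time.

\section{Discussion of directions for further research}

We close with two questions that the proof suggests.

\begin{enumerate}
\item
  Bostanci and Watrous ask about players whose strategies are restricted.
  Our proof uses nothing about $\A$ except \eqref{eq:two-facts} and its
  description by rational linear equations.
  It therefore applies unchanged when players are subject to further such
  equations, provided that the maximally mixed strategies satisfy them.
  Examples are classical players, whose matrices are diagonal, and players
  confined to unital channels.
  What can be said when the restricted sets come with no positive definite
  element?

\item
  Ickstadt, Theobald, Tsigaridas, and Varvitsiotis \cite{IckstadtTTV2025} study
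  Lemke--Howson paths for two-player games over density matrices.
  The equation $\Pi(G(Q)+\mu\,Q^{-1})=0$, with $\mu$ decreasing to zero,
  describes a different homotopy that makes sense for any number of players and
  rounds.
  Does following it give a practical method for interactive quantum games?
\end{enumerate}

\end{document}
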